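\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sc Singular interfaces and energy concentration in two-phase optimal design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a perimeter penalization does not make optimal designs regular, even in the plane and for convex densities. For two isotropic linear materials and a field with two components, the checkerboard corner is a minimizer at high contrast. Under non-standard growth, and for an open set of loads, every minimizer has a singular set of dimension greater than $N-2$, and this dimension can be forced arbitrarily close to $N-1$. As an application we show that the relaxed energy does concentrate, and we compute the concentration measure for a fractal design.
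\end{abstract}

\section{Introduction}

In a two-phase optimal design problem one arranges two materials inside a container $\Omega\subset\R^N$ so as to make the energy of the resulting body as small as possible. It has been known since the work of Murat and Tartar \cite{MT} and of Kohn and Strang \cite{KS} that it may pay to mix the materials on finer and finer scales, so that no best arrangement exists. Ambrosio and Buttazzo \cite{AB}, Lin \cite{Lin} and Kohn and Lin \cite{KL} prevented this by charging for the interface. One is then led to the functional
\begin{equation}\label{F}
F(\chi,u;U):=\int_U \chi W_1(\nabla u)+(1-\chi)W_2(\nabla u)\,dx+|D\chi|(U),
\end{equation}
where $U\subset\Omega$ is open, $\chi\in BV(\Omega;\{0,1\})$ is the design and $u:\Omega\to\R^d$ is the field. For convex and coercive densities minimizers exist. The central question is whether they are classical designs, in which the materials are separated by a smooth interface.

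Most is known when $d=1$ and $W_i(\xi)=\sigma_i|\xi|^2$. Lin \cite{Lin} proved that $u$ is $\frac12$-H\"older continuous and that the interface is smooth outside a closed $\Hs^{N-1}$-null set. De Philippis and Figalli \cite{DF} and Fusco and Julin \cite{FJ} showed that this set has dimension at most $N-1-\varepsilon$. In the plane, Larsen \cite{Larsen} conjectured that it is empty. This was confirmed when the $\sigma_i$ are close to each other by Esposito and Fusco \cite{EF}, and when their ratio is less than $4$ by Lamberti and Lemenant \cite{LL}. Partial regularity extends to classes of vectorial and nonlinear problems \cite{KL,CFP}, and to a saddle point formulation with phases that need not be ordered \cite{AR}. As far as we know, no minimizer with a singular interface has been exhibited in the plane.

A second question arises when the densities have growth $q$ and the fields only belong to $W^{1,p}$, with $p<q$. Following Fonseca and Mal\'y \cite{FMy}, Barroso and Zappale \cite{BZ} studied the relaxed energy
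\begin{align}
\mathcal F(\chi,u;U):=\inf\Big\{&\liminf_{n\to+\infty}F(\chi_n,u_n;U):\ u_n\in W^{1,q}(U;\R^d),\ u_n\wto u\text{ in }W^{1,p}(U;\R^d),\nonumber\\
&\chi_n\overset{*}{\wto}\chi\text{ in }BV(U;\{0,1\})\Big\},\label{relaxed}
\end{align}
and its variant $\mathcal F_{\rm loc}$, in which $u_n\in W^{1,q}_{\rm loc}(U;\R^d)$. For convex densities and $1<p\le q<\frac{Np}{N-1}$ they proved, with the help of \cite{ABF}, that a finite $\mathcal F_{\rm loc}$ has the form
\begin{equation}\label{rep}
\mathcal F_{\rm loc}(\chi,u;U)=F(\chi,u;U)+\nu^s(\chi,u;U),
\end{equation}
where $\nu^s$ is a non-negative measure, singular with respect to the Lebesgue measure \cite[Theorem 4.3]{BZ}. They showed that $\nu^s$ is absent if $N=1$, and in \cite{BZ2} they gave further conditions under which it is absent. For a frozen design, concentration is known from Zhikov's example \cite{Z}. In \eqref{relaxed}, however, the design may change together with the field, so that example does not tell whether $\nu^s$ can be different from zero.

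We show that singular interfaces and concentration both occur, in every dimension $N\ge2$. Throughout, $d=2$, and $\xi_1,\xi_2\in\R^N$ are the rows of $\xi$. Our first result concerns the isotropic linear materials
\begin{equation}\label{linear}
W_1(\xi)=K|\xi_1|^2+K^{-1}|\xi_2|^2,\qquad W_2(\xi)=K^{-1}|\xi_1|^2+K|\xi_2|^2 .
\end{equation}
Each of them is the better conductor for one component of the field. We prove that for large $K$ the design $\{|x_1|>|x_2|\}$, whose interface is a cross, is a minimizer (Theorem \ref{cross}). The H\"older exponent of the corresponding field tends to zero as $K\to+\infty$. Thus neither Larsen's conjecture nor Lin's estimate extends to general linear systems.

Our second result concerns non-standard growth. For $a>1$ let $a':=a/(a-1)$ and
\[
\Phi_a(\xi):=\frac1a|\xi_1|^a+\frac1{a'}|\xi_2|^{a'} .
\]
Given $2<m<q$, we consider arbitrary non-negative convex densities such that
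\begin{equation}\label{growth}
\frac1\beta\Phi_q-\beta\le W_1\le\beta(1+\Phi_q),\qquad \frac1\beta\Phi_m-\beta\le W_2\le\beta(1+\Phi_m)
\end{equation}
for some $\beta>0$. They have $(p,q)$ growth with $p=q'$. We prove that, for an open set of loads, \emph{every} optimal periodic design has a singular set of dimension at least $N-m'$ (Theorem \ref{fractal}). This number exceeds $N-2$ however small the gap between $p$ and $q$ may be, and it tends to $N-1$ as $m\to+\infty$. Designs with a smaller singular set do not even approach the minimal energy. Finally, for $W_1=\Phi_q$ and $W_2=\Phi_m$, we compute \eqref{relaxed} at a fractal design and find that $\nu^s$ is a Cantor measure (Theorem \ref{concentration}). This happens also within the range of exponents of \cite{BZ}.

The singular fields that we use are known for prescribed geometries. The checkerboard solution goes back to Kellogg \cite{Kellogg} and to Piccinini and Spagnolo \cite{PS}. Cantor sets of contact points were introduced in this context by Fonseca, Mal\'y and Mingione \cite{FMM} and developed by Balci, Diening and Surnachev \cite{BDS}, who, like Zhikov, detect the singularity by pairing with a dual field. Jacobians concentrated on fractal sets were constructed by M\"uller \cite{Muller}. The inequality between the two conjugate energies in \eqref{linear} underlies Keller's duality \cite{Keller} and the functional of Kohn and Vogelius \cite{KV}. What is new here is that the geometry is free. A contact point can be opened into a neck of either phase, and this shortens the interface. We take the dual field as a second unknown, so that each of the two necks is penalized by one component.

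In none of our examples is one density everywhere below the other. They therefore do not decide Larsen's conjecture in its original scalar form. Nor do they show that the bound $N-1-\varepsilon$ is optimal under standard growth, since Theorem \ref{fractal} needs $p<q$.

Section 2 collects notation and quoted results. Section 3 contains the estimates near the checkerboard, a lower bound for designs with a small singular set, and the fractal construction. The two theorems on minimizers are stated and proved in Section 4, and Section 5 treats the relaxed energy.

\section{Preliminaries}

Our conventions are the following.
\begin{itemize}
\item $\Le^N$ is the Lebesgue measure and $\Hs^s$ the $s$-dimensional Hausdorff measure.
\item Points of $\R^N$ are written $(x',y)\in\R^2\times\R^{N-2}$, and $Q:=(0,1)^N$.
\item $B_r(z)$ is the open disc of radius $r$ about $z\in\R^2$, and $B:=B_1(0)$.
\item Fields are written $u=(v,w)$, and $J(v,w):=\partial_1v\,\partial_2w-\partial_2v\,\partial_1w$.
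\item For $M\in\R^{2\times N}$, the matrix $M'$ consists of the first two columns of $M$.
\item $C$ and $c$ are positive constants whose values may vary.
\end{itemize}

We refer to \cite{AFP} for sets of finite perimeter. The next statement combines Ioffe's theorem \cite{Ioffe} with the lower semicontinuity of the total variation.

\begin{theorem}\label{lsc}
Let $W_1,W_2$ be convex and non-negative. If $\chi_n\to\chi$ in $L^1(U)$ and $u_n\wto u$ in $W^{1,1}(U;\R^2)$, then $F(\chi,u;U)\le\liminf_nF(\chi_n,u_n;U)$.
\end{theorem}

Two slicing inequalities will be needed. For open sets $V\subset\R^2$ and $V'\subset\R^{N-2}$,
\begin{equation}\label{slice}
|D\chi|(V\times V')\ge\int_{V'}|D\chi(\cdot,y)|(V)\,dy,
\end{equation}
see \cite[Section 3.11]{AFP}. For a compact set $S\subset\R^N$ with sections $S_y\subset\R^2$, and for $s>0$,
\begin{equation}\label{eilenberg}
\int^*\Hs^s(S_y)\,dy\le C\,\Hs^{N-2+s}(S),
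\end{equation}
see \cite[Theorem 7.7]{Mattila}.

\begin{definition}
A point is \emph{regular} for $\chi$ if, in a neighbourhood of it and up to a null set, either $\chi$ is constant or $\{\chi=1\}$ is the epigraph of a Lipschitz function in suitable orthonormal coordinates. The remaining points form the closed \emph{singular set} $\Sigma(\chi)$.
\end{definition}

Since only Lipschitz regularity is required, $\Sigma(\chi)$ is contained in the singular set considered in the papers quoted above.

\begin{definition}
A pair $(\chi,u)$ of locally finite energy is a \emph{local minimizer} in $\Omega$ if $F(\chi,u;U)\le F(\tilde\chi,\tilde u;U)$ whenever $U\subset\subset\Omega$ is open and the two pairs agree outside a compact subset of $U$.

A \emph{periodic pair with load} $M\in\R^{2\times N}$ consists of $\chi\in BV_{\rm loc}(\R^N;\{0,1\})$ and $u\in W^{1,1}_{\rm loc}(\R^N;\R^2)$ such that $\chi$ and $u-Mx$ are $\mathbb Z^N$-periodic. Its energy is $F_{\rm per}(\chi,u):=F(\chi,u;[0,1)^N)$.
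\end{definition}

\section{Auxiliary Results}

\subsection{Competitors of the checkerboard}

In this subsection $N=2$, the densities are given by \eqref{linear} with $K\ge2$, and all constants are absolute. In particular, they do not depend on $K$. With $\sigma_\chi:=K\chi+K^{-1}(1-\chi)$, the bulk energy density is $\sigma_\chi|\nabla v|^2+\sigma_\chi^{-1}|\nabla w|^2$. Set
\[
E_0:=\{|x_1|>|x_2|\},\quad S_\pm:=\{\pm x_2>|x_1|\},\quad \chi_0:=\chi_{E_0},\quad \lambda:=\frac4\pi\arctan\frac1K .
\]
Let $u_0=(v_0,w_0)$ be the odd map given in polar coordinates by
\begin{equation}\label{u0}
u_0:=\begin{cases}
r^\lambda\big(\cos\lambda\theta,\ K\sin\lambda\theta\big)&\text{if }|\theta|\le\frac\pi4,\\[2pt]
r^\lambda\big(K\sin\lambda(\frac\pi2-\theta),\ \cos\lambda(\frac\pi2-\theta)\big)&\text{if }|\theta-\frac\pi2|\le\frac\pi4 .
\end{cases}
\end{equation}
It is continuous by the choice of $\lambda$, and $\sigma_{\chi_0}v_0+iw_0$ is holomorphic in each of the four sectors. Consequently
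\begin{equation}\label{exact}
\sigma_{\chi_0}|\nabla v_0|^2=\sigma_{\chi_0}^{-1}|\nabla w_0|^2=J(v_0,w_0)=K\lambda^2r^{2\lambda-2}.
\end{equation}
The integral of this function over $B_r(0)$ is $c_0r^{2\lambda}$, where $c_0:=\pi K\lambda\in[\pi,4]$. We also have $\lambda\le C/K$, $|u_0|\le Cr^\lambda$, $|\nabla u_0|\le Cr^{\lambda-1}$ and
\begin{equation}\label{flat}
|w_0\mp r^\lambda|\le\lambda r^\lambda,\qquad|\nabla w_0|=\lambda r^{\lambda-1}\qquad\text{in }S_\pm .
\end{equation}

A \emph{smooth competitor} is a design $\chi=\chi_E$, where $E$ is an open set with smooth boundary which agrees with $E_0$ outside a compact subset of $B$. Then $\partial E\cap\overline B$ consists of finitely many closed curves and of two disjoint arcs with endpoints
\[
p_1=\tfrac1{\sqrt2}(1,1),\quad p_2=\tfrac1{\sqrt2}(-1,1),\quad p_3=-p_1,\quad p_4=-p_2 .
\]
Being disjoint, the arcs join neighbouring endpoints. Exchanging at the same time $x_1$ with $x_2$, $v$ with $w$, and $\chi$ with $1-\chi$ preserves $F$ and fixes $(\chi_0,u_0)$. We may and do assume, therefore, that an arc $\gamma_+$ joins $p_1$ to $p_2$ and an arc $\gamma_-$ joins $p_3$ to $p_4$.

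Let $T_+$ be the closed part of $\overline B$ above $\gamma_+$, let $T_-$ be the closed part below $\gamma_-$, and put $d_\pm:={\rm dist}(\cdot,T_\pm)$. Let $L$ be the union of the compact regions bounded by the closed curves. Outside $L$, the set $E\cap B$ is the channel between the two arcs. Choose $z_\pm\in\gamma_\pm$ with
\[
\rho:={\rm dist}(\gamma_+,\gamma_-)=|z_+-z_-|\in(0,2],
\]
and put $z:=z_+$. A segment from $T_+$ to $T_-$ meets both arcs, so $d_++d_-\ge\rho$ in $\overline B$.

The points $z_\pm$ divide the arcs into four pieces. The $i$-th piece, of length $\ell_i$, runs from $z_i$ to $p_i$, where $z_1=z_2=z_+$ and $z_3=z_4=z_-$. If $\ell_0$ is the total length of the closed curves, we define
\[
e_i:=\ell_i-p_i\cdot(p_i-z_i)\ge0,\qquad e:=\ell_0+e_1+\dots+e_4,\qquad\delta:=e+\rho .
\]

\begin{lemma}\label{geometry}
Every smooth competitor has the following properties.
\begin{itemize}
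\item[i)] $|D\chi|(B)\ge4-\sqrt2\rho+e$.
\item[ii)] There is a set $Y$, with $\Le^2(Y\cap B_r(z))\le C(r^{3/2}\delta^{1/2}+\delta^2)$ for all $r>0$, such that in $B\setminus Y$ the sets $E$ and $T_\pm$ coincide with $z+E_0$ and $z+S_\pm$, respectively.
\item[iii)] $|z|\le4\sqrt\delta$ and $\|\chi-\chi_0\|^2_{L^1(B)}\le C\delta$.
\item[iv)] $|x-z|\le3(d_+(x)+d_-(x))+20\delta$ for all $x\in\overline B$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $|D\chi|(B)=4-(p_1+p_2)\cdot(z_+-z_-)+e$. This gives i).

If $x$ lies on the $i$-th piece, then $\ell_i\ge|x-z_i|+p_i\cdot(p_i-x)$, that is, $|x-z_i|-p_i\cdot(x-z_i)\le e_i$. Since $|z_i-z|\le\rho$, this piece is contained in $z+Z_i$, where
\[
Z_i:=\{x\in\R^2:\ |x|-p_i\cdot x\le2\delta\}.
\]
Note that
\begin{equation}\label{parabola}
\big|x-|x|p_i\big|^2\le4\delta|x|\qquad\text{for }x\in Z_i .
\end{equation}
Hence $Y:=L\cup\bigcup_i(z+Z_i)$ satisfies the measure estimate in ii), because $\Le^2(L)\le\ell_0^2$.

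Prolong $\gamma_+$ by the half-lines $\{tp_i:t\ge1\}$, $i=1,2$. The resulting curve lies in $z+(Z_1\cup Z_2)$, since adding a positive multiple of $p_i$ maps $Z_i$ into itself. The complement of $Z_i$ is preserved by dilations with factor larger than one. Thus a point $x\notin z+(Z_1\cup Z_2)$ can be moved to infinity, along the ray from $z$, without crossing the prolonged curve. It lies above this curve if and only if $x-z\in S_+$. The same argument applies to $\gamma_-$. This proves ii), and it also shows that
\begin{equation}\label{T}
T_+-z\subset S_+\cup Z_1\cup Z_2,\qquad T_--z\subset S_-\cup Z_3\cup Z_4 .
\end{equation}

Since $p_i-z\in Z_i$ and $|p_i-z|\le2$, the component of $z$ orthogonal to $p_i$ has square at most $8\delta$. Taking $i=1,2$ gives $|z|^2\le16\delta$. The second bound in iii) follows from this and ii) if $\delta\le1$, and is trivial otherwise.

By \eqref{parabola} and \eqref{T}, every $x\in T_\pm-z$ satisfies $\pm x_2\ge\frac12|x|-5\delta$. Given $x\in\overline B$, let $z+x^\pm$ be nearest points to $x$ in $T_\pm$. Then
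\[
d_+(x)+d_-(x)\ge x_2^+-x_2^-\ge\tfrac12|x^+|-10\delta .
\]
As $|x-z|\le d_+(x)+|x^+|$, we obtain iv).
\end{proof}

By i), a competitor can be shorter than the cross only if $e<\sqrt2\rho$. In that case the closed curves are too short to block the channel, as the next lemma shows.

\begin{lemma}\label{channel}
If $e\le\frac32\rho$, there is a Lipschitz function $\psi:\overline B\to[-1,1]$ such that $\psi=\pm1$ on $T_\pm$, $\nabla\psi=0$ a.e. in $B\setminus E$, and
\[
|\nabla\psi(x)|\le\frac{C}{\rho+|x-z|}\qquad\text{for a.e. }x\in B .
\]
\end{lemma}

\begin{proof}
The function $\psi_0:=(d_--d_+)/(d_++d_-)$ equals $\pm1$ on $T_\pm$ and satisfies $|\nabla\psi_0|\le2/(d_++d_-)$. Thus it is $(2/\rho)$-Lipschitz. By Lemma \ref{geometry} iv) and $\delta\le\frac52\rho$, it also obeys the required gradient bound.

The diameters of the regions forming $L$ add up to at most $\ell_0/2\le\frac34\rho$. Hence the compact set $\psi_0(L)$ has measure at most $\frac32$, and $I:=[-1,1]\setminus\psi_0(L)$ has measure at least $\frac12$. Put
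\[
\phi(t):=-1+2\,\frac{\Le^1(I\cap[-1,t])}{\Le^1(I)},\qquad\psi:=\phi\circ\psi_0 .
\]
Then $\phi$ is $4$-Lipschitz, $\phi(\pm1)=\pm1$, and $\psi$ is constant on each region of $L$. Since $B\setminus E\subset T_+\cup T_-\cup L$, the function $\psi$ has all the stated properties.
\end{proof}

We now come to the main estimate. A channel of width $\rho$ raises the energy of the first component by much more than the length it saves.

\begin{proposition}\label{conductance}
There is $K_0$ such that, if $K\ge K_0$ and $\chi$ is a smooth competitor with $e\le\frac32\rho$, then
\[
\int_B\sigma_\chi|\nabla v|^2\,dx\ge c_0+\rho^{1/4}\qquad\text{for every }v\in v_0+W^{1,2}_0(B).
\]
\end{proposition}

\begin{proof}
We take $K_0$ so large that $\lambda\le\frac18$, and we enlarge it finitely many times below. Let $\psi$ be given by Lemma \ref{channel}.

\emph{Step 1.} Suppose that $\rho\ge K^{-12}$. Then
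\[
\int_B\sigma_\chi^{-1}|\nabla\psi|^2\,dx=\frac1K\int_B|\nabla\psi|^2\,dx\le\frac CK\log\frac4\rho\le C\,\frac{\log K}K .
\]
Let $\tilde v$ be the truncation of $v$ at the levels $\pm\frac12$. It equals $\frac12$ on the right quarter of $\partial B$ and $-\frac12$ on the left quarter, while $\psi=\pm1$ on the upper and lower quarters. Therefore
\[
\int_BJ(\tilde v,\psi)\,dx=\int_{\partial B}\tilde v\,d\psi=2 .
\]
By the Cauchy--Schwarz inequality, $\int_B\sigma_\chi|\nabla v|^2\,dx\ge cK/\log K$. For large $K$ this exceeds $c_0+2$, which suffices.

\emph{Step 2.} Suppose that $\rho<K^{-12}$, and set $R:=K^4\rho$. By Lemma \ref{geometry}, $|z|\le C\sqrt\rho$, so that $B_{2R}(z)\subset B_{1/2}(0)$ for large $K$. Moreover,
\begin{equation}\label{Y}
\Le^2(Y\cap B_r(z))\le Cr^{3/2}\rho^{1/2}\qquad\text{for }r\ge R .
\end{equation}
Let $\eta$ be a cut-off function with $\eta=1$ in $B_R(z)$, $\eta=0$ outside $B_{2R}(z)$ and $|\nabla\eta|\le2/R$. Define
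\[
w_z:=w_0(\cdot-z),\qquad\zeta:=\eta R^\lambda\psi+(1-\eta)w_z .
\]
We estimate the integral of $\sigma_\chi^{-1}|\nabla\zeta|^2$ over three regions.

On $B_R(z)$, Lemma \ref{channel} gives the bound $CR^{2\lambda}K^{-1}\log K$.

On $B_{2R}(z)\setminus B_R(z)$ we have $|\nabla\zeta|\le CR^{\lambda-1}$. The part of this annulus lying in $E$ contributes at most $CK^{-1}R^{2\lambda}$. By \eqref{Y}, the part lying in $Y$ contributes at most $CKR^{2\lambda}(\rho/R)^{1/2}=CK^{-1}R^{2\lambda}$. The remaining points belong to $T_\pm\cap(z+S_\pm)$. There $\psi=\pm1$, so \eqref{flat} gives $|\nabla\zeta|\le C\lambda R^{\lambda-1}$ almost everywhere. They contribute at most $CK\lambda^2R^{2\lambda}\le CK^{-1}R^{2\lambda}$.

On $B\setminus B_{2R}(z)$ we have $\zeta=w_z$, and $\chi=\chi_0(\cdot-z)$ outside $Y$. By \eqref{exact}, the part outside $Y$ contributes at most $c_0\big((1+|z|)^{2\lambda}-R^{2\lambda}\big)$. A dyadic decomposition and \eqref{Y} show that the part inside $Y$ contributes at most
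\[
CK\rho^{1/2}\sum_{j\ge0}(2^jR)^{2\lambda-1/2}\le CK^{-1}R^{2\lambda}.
\]

Altogether, for large $K$,
\begin{equation}\label{dual}
\int_B\sigma_\chi^{-1}|\nabla\zeta|^2\,dx\le c_0+C|z|-\Big(c_0-C\,\frac{\log K}K\Big)R^{2\lambda}\le c_0+C|z|-2R^{2\lambda}.
\end{equation}
On the other hand, $u_0$ is Lipschitz outside $B_{1/2}(0)$ with an absolute constant. Hence
\begin{equation}\label{pairing}
\int_BJ(v,\zeta)\,dx=\int_{\partial B}v_0\,dw_z=c_0-\int_{\partial B}(w_z-w_0)\,dv_0\ge c_0-C|z| .
\end{equation}
Since $\sigma_\chi|\nabla v|^2\ge2J(v,\zeta)-\sigma_\chi^{-1}|\nabla\zeta|^2$, it follows from \eqref{dual} and \eqref{pairing} that
\[
\int_B\sigma_\chi|\nabla v|^2\,dx\ge c_0+2R^{2\lambda}-C\sqrt\rho .
\]
Finally, $R^{2\lambda}\ge\rho^{1/4}$ and $\sqrt\rho\le K^{-3}\rho^{1/4}$, so the claim holds for large $K$.
\end{proof}

\subsection{Designs with a small singular set}

From now on $2<m<q$, and constants may depend on $N$, the exponents and the densities. Young's inequality gives
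\begin{equation}\label{young}
\Phi_a(\nabla u)\ge|\nabla v||\nabla w|\ge|J(v,w)|\qquad\text{for every }a>1 .
\end{equation}
The next lemma shows that the Jacobian cannot concentrate unless the interface has a large singular set.

\begin{lemma}\label{jacobian}
Let $(\chi,u)$ be a periodic pair with load $M$. Assume that either $u\in W^{1,q}_{\rm loc}(\R^N;\R^2)$ or $\Hs^{N-m'}(\Sigma(\chi)\cap\overline Q)<+\infty$. Then
\[
\int_Q\chi\Phi_q(\nabla u)+(1-\chi)\Phi_m(\nabla u)\,dx\ge|\det M'| .
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. By \eqref{young}, it is enough to show that $\int_QJ(v,w)\,dx=\det M'$. This is standard if $u\in W^{1,q}_{\rm loc}$, since $q>2$, so we consider the second alternative. Let $a(x):=q$ where $\chi=1$, and $a(x):=m$ where $\chi=0$. The functions $|\nabla v|^{a}$ and $|\nabla w|^{a'}$ are locally integrable, and $v\in W^{1,m}_{\rm loc}$.

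\emph{Step 1.} Every regular point is the centre of a ball $U$ in which there are smooth functions $v_n$ with
\begin{equation}\label{approx}
\int_U|v_n-v|+|\nabla v_n-\nabla v|^{a(x)}\,dx\to0 .
\end{equation}
If $\chi$ is constant near the point, it suffices to mollify. Otherwise $\{\chi=1\}$ is locally a Lipschitz epigraph in some direction $\nu$. Let $\varrho_\varepsilon$ be a standard mollifier and put $v_\varepsilon(x):=(\varrho_\varepsilon*v)(x+\Lambda\varepsilon\nu)$. Then $v_\varepsilon\to v$ in $W^{1,m}(U)$. If $\Lambda$ is large and $U$ and $\varepsilon$ are small, then $\nabla v_\varepsilon=(\varrho_\varepsilon*(\chi\nabla v))(\cdot+\Lambda\varepsilon\nu)$ on $U\cap\{\chi=1\}$. On this set the gradients therefore converge in $L^q$, and \eqref{approx} follows.

Cover the regular set by countably many such balls, and pass to subsequences along which the integrals in \eqref{approx} are summable. Put $s:=2-m'$. By Fubini's theorem and \eqref{eilenberg}, almost every plane $\R^2\times\{y\}$ has the following properties: the restriction of $u$ is a Sobolev map of locally finite bulk energy, \eqref{approx} holds on the sections of all the balls, and $\Sigma(\chi)_y$ has locally finite $\Hs^s$ measure. In the rest of the proof we work in such a plane. There $v$ is continuous, and the $v_n$ converge locally uniformly, because $m>2$.

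\emph{Step 2.} If $S\subset\Sigma(\chi)_y$ is compact, then $\Le^1(v(S))=0$. Indeed, cover $S$ by non-overlapping dyadic squares $Q_i$ with sides $h_i\le\varepsilon$ and $\sum_ih_i^s\le C$, where $C$ does not depend on $\varepsilon$. Since $(1-\frac2m)m'=s$, the inequalities of Morrey and H\"older give
\[
\Le^1(v(S))\le C\sum_ih_i^{1-2/m}\|\nabla v\|_{L^m(Q_i)}\le C\Big(\sum_ih_i^s\Big)^{1/m'}\|\nabla v\|_{L^m(\bigcup_iQ_i)} .
\]
The squares have total area at most $C\varepsilon^{2-s}$, so the right-hand side tends to zero with $\varepsilon$.

\emph{Step 3.} For $\phi\in C^\infty(\R)$ and $\varphi\in C_c^\infty(\R^2)$, consider the identity
\begin{equation}\label{chain}
\int\varphi\,\phi'(v)J(v,w)\,dx'=-\int\phi(v)J(\varphi,w)\,dx' .
\end{equation}
It holds if $\varphi$ is supported in the section of one of the balls. Indeed, it holds with $v_n$ in place of $v$, and $J(v_n-v,w)\to0$ in $L^1$ by H\"older's inequality in each phase. It also holds if $\varphi$ is supported in a disc on which $\phi'(v)=0$, since both sides then vanish.

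Now let $\varphi$ be arbitrary and put $S:=\Sigma(\chi)_y\cap{\rm supp}\,\varphi$. Choose smooth $\phi_k$ such that $\phi_k(0)=0$, $0\le\phi_k'\le1$, $\phi_k'=0$ near the compact null set $v(S)$, and $\phi_k'\to1$ pointwise outside $v(S)$. By a partition of unity, \eqref{chain} holds for $\phi_k$. As $k\to+\infty$, we have $\phi_k(v)\to v$ locally uniformly. Also $\phi_k'(v)J(v,w)\to J(v,w)$ in $L^1_{\rm loc}$, because $\nabla v=0$ a.e. on the preimage of a null set. Therefore
\[
\int\varphi\,J(v,w)\,dx'=-\int v\,J(\varphi,w)\,dx' .
\]
Take $\varphi$ whose integer translates add up to $1$, and write $v$ as the sum of a periodic function and a linear function $l$. The periodic part does not contribute to the right-hand side. The linear part contributes $\int\varphi J(l,w)\,dx'=\det M'$. Thus $\int_{(0,1)^2}J(v,w)\,dx'=\det M'$, and it remains to integrate in $y$.
\end{proof}

\subsection{A Cantor design}

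The following construction is a variant of those in \cite{FMM,BDS}. All rectangles have sides parallel to the axes. The affine map between two rectangles is understood to be increasing in each variable separately.

Let $R'\subset\subset R$ be concentric rectangles and let $T$ be a further rectangle. The \emph{frame} $R\setminus R'$ \emph{with target} $T$ carries the following pair $(\chi,u)$. On $\partial R$ and on $\partial R'$, the field $u$ is the affine map of the corresponding rectangle onto $T$. It is constant along each segment joining two points with the same image. The segments through the corners cut the frame into four trapezoids. On the left and right ones $v$ is constant, and we put $\chi=1$. On the upper and lower ones $w$ is constant, and we put $\chi=0$. The field $u$ is Lipschitz, and
\begin{equation}\label{separate}
\chi\nabla v=0,\qquad(1-\chi)\nabla w=0\qquad\text{a.e.}
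\end{equation}

Fix $s$ with
\begin{equation}\label{s}
2-m'<s<2-q',
\end{equation}
and let $\ell:=2^{-1/s}<\frac12$. We define $2^n$ \emph{cells} of generation $n$. Each is a square of side $\ell^n$ and has a target of width $2^{-n}$ and height $1$. The cell of generation $0$ is $[0,1]^2$, which is also its target. Given a cell of generation $n$, cut it and its target into left and right halves. At the centre of each half of the cell place a cell of generation $n+1$, whose target is the corresponding half of the old target. The rest of that half of the cell is a frame with the same target.

The frames of all generations define a pair $(\chi_*,u_*)$ on $[0,1]^2$, outside a self-similar Cantor set of dimension $s$. We denote by $\mu_*$ the probability measure on this set which gives mass $2^{-n}$ to each cell of generation $n$.

\begin{lemma}\label{cantor}
We have $\chi_*\in BV((0,1)^2)$, $v_*\in W^{1,m}((0,1)^2)$ and $w_*\in W^{1,q'}((0,1)^2)$. The pair satisfies \eqref{separate}, and $u_*$ is the identity on the boundary of the square.
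\end{lemma}

\begin{proof}
Stop the construction at generation $n$, and map each cell of that generation affinely onto its target. This gives Lipschitz maps which equal the identity on the boundary and converge to $u_*$ almost everywhere. On the frames and on the affine cells of generation $j$, their components have gradients bounded by $C\ell^{j(s-1)}$ and $C\ell^{-j}$, respectively. These sets have total area at most $\ell^{j(2-s)}$. The series
\[
\sum_j\ell^{j(2-s-m(1-s))},\qquad\sum_j\ell^{j(2-s-q')}
\]
converge by \eqref{s}. Hence the components are bounded in $W^{1,m}$ and in $W^{1,q'}$, respectively. Finally, the trapezoids have total perimeter at most $C\sum_j(2\ell)^j<+\infty$.
\end{proof}

\section{Main Results}

\subsection{Linear materials}

In the next statement $\chi_0$ and $u_0$ are also regarded as functions on $\R^N$ which do not depend on $y$.

\begin{theorem}\label{cross}
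There is an absolute constant $K_0$ with the following property. Let the densities be given by \eqref{linear} with $K\ge K_0$, let $u_0$ be given by \eqref{u0}, and let $t\ge5$.
\begin{itemize}
\item[i)] If $N=2$, then
\begin{equation}\label{stability}
F(\chi,u;B)\ge F(\chi_0,tu_0;B)+c\,\|\chi-\chi_0\|^2_{L^1(B)}
\end{equation}
for every $u\in tu_0+W_0^{1,2}(B;\R^2)$ and every $\chi\in BV(B;\{0,1\})$ which equals $\chi_0$ near $\partial B$. Here $c>0$ is an absolute constant. In particular, $(\chi_0,tu_0)$ is the unique minimizer in this class.
\item[ii)] For every $N\ge2$, the pair $(\chi_0,tu_0)$ is a local minimizer in $B\times\R^{N-2}$. Its singular set is $\{0\}\times\R^{N-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
i) By \eqref{exact}, $F(\chi_0,tu_0;B)=2c_0t^2+4$.

It suffices to treat smooth competitors. Indeed, extend $\chi$ by $\chi_0$. Suitable superlevel sets of its mollifications have smooth boundary, and they converge to $\{\chi=1\}$ in measure and in perimeter, as in \cite[Theorem 3.42]{AFP}. Near $\partial B$ they are bounded by four segments parallel to the diagonals, at a distance from them which tends to zero. These segments can be bent back onto the diagonals at a vanishing cost. For fixed $u$, the bulk energy converges by dominated convergence.

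So let $\chi$ be a smooth competitor. Write $u=t(v,w)$ and
\[
X_1:=\int_B\sigma_\chi|\nabla v|^2\,dx,\qquad X_2:=\int_B\sigma_\chi^{-1}|\nabla w|^2\,dx .
\]
Since $\int_BJ(v,w)\,dx=c_0$, the Cauchy--Schwarz inequality gives $X_1X_2\ge c_0^2$. Together with Lemma \ref{geometry} i), this yields
\begin{equation}\label{excess}
F(\chi,u;B)-F(\chi_0,tu_0;B)\ge t^2\,\frac{(X_1-c_0)^2}{X_1}+e-\sqrt2\rho .
\end{equation}
If $e>\frac32\rho$, then $e-\sqrt2\rho\ge\delta/30$. If $e\le\frac32\rho$, Proposition \ref{conductance} gives $X_1\ge c_0+\rho^{1/4}$. The function $(X-c_0)^2/X$ increases for $X>c_0$, and $c_0\le4$ and $\rho\le2$. Hence
\[
t^2\,\frac{(X_1-c_0)^2}{X_1}\ge\frac{25}6\,\rho^{1/2}\ge(1+\sqrt2)\rho .
\]
In both cases the right-hand side of \eqref{excess} is at least $\delta/30$, and \eqref{stability} follows from Lemma \ref{geometry} iii). Uniqueness follows because the energy is strictly convex in $u$.

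ii) Almost every planar section of a compactly supported perturbation is admissible in i). Discarding the derivatives in $y$ does not increase the bulk energy. We conclude by integrating \eqref{stability} in $y$ and using \eqref{slice}.
\end{proof}

\begin{remark}
i) The pair in Theorem \ref{cross} is also a minimizer under a volume constraint. Its bulk energy in $B_r(0)$ is a multiple of $r^{2\lambda}$. Hence the bound by $Cr^{N-1}$, on which the regularity theory for ordered phases rests, fails.

ii) By the theorem of Piccinini and Spagnolo \cite{PS}, in the plane the equilibrium field of \emph{any} measurable design is locally $\lambda$-H\"older continuous. For $K\ge K_0$, then, optimality of the design does not improve the H\"older exponent at all.

iii) Some lower bound on $K$ is necessary. If $K<1+\sqrt2$, then $\lambda>\frac12$. By \cite{PS} and Caccioppoli's inequality, every planar optimal design is then an almost minimizer of the perimeter, and its interface is of class $C^1$ by \cite{Tamanini}.

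iv) We do not claim that the cross persists when the boundary data are perturbed. The singularities in the next theorem do persist.
\end{remark}

\subsection{Non-standard growth}

\begin{theorem}\label{fractal}
Let $N\ge2$, $2<m<q$ and $\theta\in(0,1)$, and let $W_1,W_2$ be non-negative convex functions satisfying \eqref{growth}. There is a non-empty open set $\mathcal U\subset\R^{2\times N}$ such that the following holds for every $M\in\mathcal U$.
\begin{itemize}
\item[i)] The functional $F_{\rm per}$ attains its minimum among periodic pairs with load $M$ and $\int_Q\chi\,dx=\theta$.
\item[ii)] Every minimizer satisfies $\Hs^{N-m'}(\Sigma(\chi)\cap\overline Q)=+\infty$. In particular,
\[
\dim_{\Hs}\Sigma(\chi)\ge N-1-\frac1{m-1}>N-2 .
\]
\item[iii)] If a periodic pair with load $M$ satisfies $\Hs^{N-m'}(\Sigma(\chi)\cap\overline Q)<+\infty$ or $u\in W^{1,q}_{\rm loc}$, then its energy is more than twice the minimum.
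\end{itemize}
The same statements hold without the volume constraint.
\end{theorem}

\begin{proof}
The energy controls $\nabla u$ in $L^{q'}(Q)$ and $\chi$ in $BV(Q)$, so i) follows from Theorem \ref{lsc} and the direct method. Since iii) implies ii), only iii) remains. By Lemma \ref{jacobian} and \eqref{growth}, every pair as in iii) satisfies
\begin{equation}\label{lower}
F_{\rm per}(\chi,u)\ge\frac1\beta|\det M'|-\beta .
\end{equation}

We construct a cheaper pair. Fix $s$ as in \eqref{s} and $0<\varepsilon<\frac12\min\{\theta,1-\theta\}$. On $[0,\varepsilon]^2$ let $(\bar\chi,\bar u)(x'):=(\chi_*,u_*)(x'/\varepsilon)$. On the rest of $[0,1]^2$ let
\[
\bar v:=\min\{x_1/\varepsilon,1\},\qquad\bar w:=\min\{x_2/\varepsilon,1\}.
\]
Put $\bar\chi=1$ on $(\varepsilon,1)\times(0,\varepsilon)$ and $\bar\chi=0$ on $(0,\varepsilon)\times(\varepsilon,1)$. On $(\varepsilon,1)^2$, where $\bar u$ is constant, let $\bar\chi$ be the characteristic function of a rectangle, chosen so that the total volume is $\theta$. Extend $\bar\chi$ and $\bar u-x'$ periodically, and independently of $y$. By Lemma \ref{cantor}, the pair $(\bar\chi,\bar u)$ satisfies \eqref{separate}, and $\bar\chi\in BV_{\rm loc}$, $\bar v\in W^{1,m}_{\rm loc}$, $\bar w\in W^{1,q'}_{\rm loc}$.

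For $\tau\ge1$ let $M_\tau x:=(\tau^{1/m}x_1,\tau^{1/q'}x_2)$, and for any $M$ define
\[
u_M:=\big(\tau^{1/m}\bar v,\ \tau^{1/q'}\bar w\big)+(M-M_\tau)x .
\]
Then $(\bar\chi,u_M)$ is a periodic pair with load $M$. By \eqref{separate} and \eqref{growth}, its energy is finite. Being convex in $M$, the energy is continuous in $M$. Moreover,
\[
F_{\rm per}(\bar\chi,u_{M_\tau})\le C\tau,\qquad\det M_\tau'=\tau^{1+\frac1m-\frac1q},
\]
with $C$ independent of $\tau$. Since $m<q$, we can fix $\tau$ so large that the open set
\[
\mathcal U:=\Big\{M:\ 2F_{\rm per}(\bar\chi,u_M)<\frac1\beta|\det M'|-\beta\Big\}
\]
contains $M_\tau$. For $M\in\mathcal U$, statement iii) follows from \eqref{lower}, with or without the volume constraint.
\end{proof}

\begin{remark}
i) Condition \eqref{growth} allows smooth and strictly convex densities, for instance those obtained from $\Phi_q$ and $\Phi_m$ by replacing each $|\xi_i|$ with $(1+|\xi_i|^2)^{1/2}$. With $p=q'$ we have $q/p=q-1$, which can be as close to $1$ as we like.

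ii) By increasing $\tau$, the factor two in iii) can be replaced by any number. Thus a method which searches only among polyhedral designs, or only among Lipschitz fields, can miss the minimal energy by an arbitrarily large factor.

iii) We prove no upper bound for the dimension of $\Sigma(\chi)$, and we do not claim that the pair $(\bar\chi,u_M)$ is itself optimal.
\end{remark}

\section{Application to relaxation}

We finally turn to the functionals $\mathcal F$ and $\mathcal F_{\rm loc}$ of \eqref{relaxed}, with $\Omega=Q$ and $p=q'$. We regard $(\chi_*,u_*)$ as a pair on $Q$ which does not depend on $y$. The measure $\mu:=\mu_*\otimes\Le^{N-2}$ on $Q$ is carried by a set of dimension $N-2+s$.

\begin{theorem}\label{concentration}
Let $W_1=\Phi_q$ and $W_2=\Phi_m$, where $2<m<q$ and $\frac1m-\frac1q<\frac1N$, and let $s$ satisfy \eqref{s}. Then the finite measure $\kappa:=F(\chi_*,u_*;\cdot)+\mu$ satisfies
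\begin{equation}\label{weakrep}
\kappa(U)\le\mathcal F_{\rm loc}(\chi_*,u_*;U)\le\mathcal F(\chi_*,u_*;U)\le\kappa(\overline U\cap Q)
\end{equation}
for every open set $U\subset Q$. If $q<\frac{Np}{N-1}$, the measure $\nu^s(\chi_*,u_*;\cdot)$ in \eqref{rep} is therefore equal to $\mu$.
\end{theorem}

The condition $\frac1m-\frac1q<\frac1N$ is automatic if $N=2$. It also follows from $q<\frac{Np}{N-1}$, which holds whenever $2<q<2+\frac1{N-1}$.

\begin{proof}
The measure $\kappa$ is finite by Lemma \ref{cantor}. We prove the two outer inequalities in \eqref{weakrep}, the middle one being obvious.

\emph{Step 1.} For the upper bound we construct a recovery sequence. It will not depend on $y$, so we may take $N=2$. Keep $(\chi_*,u_*)$ outside the cells of generation $n$. Such a cell has side $h:=\ell^n$, and its target has width $\alpha:=2^{-n}=h^s$. At its centre place a rectangle of height $h/2$ and width $\omega$, where
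\begin{equation}\label{omega}
\Big(\frac\alpha\omega\Big)^m=\Big(\frac2h\Big)^{m'} .
\end{equation}
Then $\omega/h=c\,h^{s-(2-m')}\to0$ by \eqref{s}. Map this rectangle affinely onto the target and put $\chi=0$ on it. Fill the rest of the cell with the frame having the same target. For large $n$ this defines a pair $(\bar\chi_n,\bar u_n)$ with $\bar u_n$ Lipschitz.

By \eqref{omega}, equality holds in \eqref{young} on the central rectangle. Its bulk energy is therefore the area $\alpha$ of the target, and $\alpha=\frac12\omega h(2/h)^{m'}$. On the upper and lower trapezoids, $|\nabla\bar v_n|\le C\alpha/t$ at points where the horizontal section has length $t\in[\omega,h]$. Their bulk energy is at most
\[
C\alpha^m\int_\omega^ht^{1-m}\,dt\le C\alpha^m\omega^{2-m}\le C\,\frac\omega h\,\alpha .
\]
On the left and right trapezoids $|\nabla\bar w_n|\le C/h$, so their bulk energy is at most $Ch^{2-q'}$. The interface in the closed cell has length at most $Ch$. These three terms are $o(\alpha)$, by \eqref{s}. Hence each of the $2^n$ cells carries the energy $2^{-n}(1+o(1))$.

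It follows that the measures $F(\bar\chi_n,\bar u_n;\cdot)$ converge weakly $*$ to $\kappa$, together with their total masses. The pairs have bounded energy, are uniformly bounded, and converge almost everywhere to $(\chi_*,u_*)$. They are thus admissible in \eqref{relaxed}, and the upper bound follows. Note also that $J(\bar v_n,\bar w_n)$ vanishes on every frame, and is positive with integral $2^{-n}$ on every central rectangle. Therefore
\begin{equation}\label{detmu}
J(\bar v_n,\bar w_n)\,\Le^N\overset{*}{\wto}\mu .
\end{equation}

\emph{Step 2.} For the lower bound, let $(\chi_n,u_n)$ be admissible for $\mathcal F_{\rm loc}(\chi_*,u_*;U)$. Passing to a subsequence, we may assume that the energies converge to a finite limit, and that the measures $F(\chi_n,u_n;\cdot)$ converge weakly $*$ in $U$ to a measure $\tilde\kappa$. Theorem \ref{lsc}, applied to open sets with $\tilde\kappa$-negligible boundary, gives $\tilde\kappa\ge F(\chi_*,u_*;\cdot)$.

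The functions $v_n$ are bounded in $W^{1,m}_{\rm loc}(U)$. As $\frac1m-\frac1q<\frac1N$, they converge to $v_*$ in $L^q_{\rm loc}(U)$. Since $\nabla w_n\wto\nabla w_*$ in $L^{q'}$ and $u_n\in W^{1,q}_{\rm loc}$, for $\varphi\in C_c^\infty(U)$ we have
\[
\int\varphi\,J(v_n,w_n)\,dx=-\int v_nJ(\varphi,w_n)\,dx\longrightarrow-\int v_*J(\varphi,w_*)\,dx .
\]
This limit does not depend on the sequence, so by \eqref{detmu} it equals $\int\varphi\,d\mu$. By \eqref{young}, we obtain $\tilde\kappa\ge\mu$.

The measures $\mu$ and $F(\chi_*,u_*;\cdot)$ are mutually singular, because $\mu$ is carried by an $\Hs^{N-1}$-null set. Hence $\tilde\kappa\ge\kappa$ in $U$, and
\[
\lim_{n\to+\infty}F(\chi_n,u_n;U)\ge\tilde\kappa(U)\ge\kappa(U).
\]
This proves \eqref{weakrep}.

Finally, if $q<\frac{Np}{N-1}$, then $\mathcal F_{\rm loc}(\chi_*,u_*;\cdot)$ is the measure given by \eqref{rep}. By \eqref{weakrep}, it agrees with $\kappa$ on every open set with $\kappa$-negligible boundary. The two measures therefore coincide, and $\nu^s=\mu$.
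\end{proof}

\end{document}
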